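# THE BERNSTEIN–VON MISES THEOREM FOR THE PROPORTIONAL HAZARD MODEL UNDER INTERVAL CENSORING

Claude

*Autonomous unpublished manuscript*

We consider Cox's model with a neutral to the right prior when each failure time is only known to lie between two inspections. The posterior is not conjugate, and the baseline distribution is in general not estimable at rate $\sqrt n$. We prove that the posterior of the regression coefficients is nevertheless asymptotically normal in total variation, with efficient center and variance. Smooth functionals of the baseline can be included jointly, in the sense of weak convergence. Inspections may be arbitrarily close together, and the baseline hazard need not be continuous. The Lévy density may have any small-jump index below one, so the theorem covers priors that are inconsistent under right censoring. An example shows that the index begins to matter at $n^{1/4}$ inspections per subject.

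**1. Introduction.** Many failure times analyzed with the model of Cox [5] are never observed. An infection or a tumor is detected at a visit, and all that is learned is that it arose after the previous visit. For such data there is no partial likelihood that eliminates the baseline, and the baseline distribution typically converges only at a cube root rate [13]. The maximum likelihood estimator of the regression coefficients is still efficient. Huang [15] proved this for one inspection per subject. Zeng, Mao and Lin [26] proved it for a random number of inspections separated by a fixed positive distance.

The classical priors of Bayesian survival analysis are the processes neutral to the right [6], among them the Dirichlet, gamma [17] and beta [14] processes. Posterior computation under interval censoring is treated, for example, in [1, 7]. Whether the resulting credible intervals are confidence intervals depends on a Bernstein–von Mises theorem.

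Under right censoring this question is well understood. Kim and Lee [20] proved such a theorem without covariates, and Kim [18] proved it for the proportional hazard model. Both proofs use the explicit form of the posterior. Both also require the Lévy density to behave like $1/y$ for small jumps $y$, and with other powers of $y$ the posterior can be inconsistent [19]. Gaussian and histogram priors for right-censored data are treated in [2, 22].

Much less is known under interval censoring. Ghosal and van der Vaart [12] obtained a contraction rate for the Dirichlet process without covariates. For one inspection per subject, Yang, Cheng and Dunson [25] obtained a Bernstein–von Mises theorem with Gaussian process priors and a smooth hazard, and Cheng and Kosorok [4] studied a posterior built from the profile likelihood. We know of no such theorem for the proportional hazard model with a prior neutral to the right, even with a single inspection.

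In this paper we prove the theorem for a random number of inspections, without separation and without smoothness of the hazard. The condition on the power of $y$ turns out to be unnecessary: stable, generalized gamma and compound Poisson priors give the same limit as the beta process. We also show where the condition comes back. In an example with $n^\gamma$ inspections per subject, a compound Poisson prior satisfies the theorem for $\gamma<1/4$ and is not even $\sqrt n$-consistent for $\gamma>1/4$.

As in [2, 3], we move the posterior along a least favorable direction. The difficulty is that the laws of a subordinator and of a multiple of it may be mutually singular. We therefore change only the jumps larger than a threshold slightly below $n^{-1/2}$, and make them carry the displacement of the smaller jumps as well. There are $o(\sqrt n)$ such jumps and each changes by a relative amount $O(n^{-1/2})$, so the prior hardly changes. The construction needs a Lipschitz least favorable direction. We obtain one from a maximum principle for a singular integral equation.

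Several ingredients have precedents. Submodels obtained by composing a fixed function with the cumulative hazard appear in [21]. A change of measure for Dirichlet mixtures, which moves the locations of the atoms, is used in [8]. Subordinator priors for monotone functions are studied in [23], and a posterior bias governed by the number of atoms occurs for the Pitman–Yor process [9]. Geskus and Groeneboom [10] analyzed the integral equation for two nonseparated inspections without covariates. Our Lipschitz estimate compares the equation at two points, a device familiar from viscosity solutions [16].

Section 2 describes the model and the priors. Section 3 gives the results and examples. Section 4 proves the theorems, using lemmas that are proved in the Appendix.

**2. Interval censoring and neutral to the right priors.** A subject with covariate $Z\in R^p$ is inspected at times $0<U_1<\dots<U_K\le\tau$, where $K\ge1$ is random. The law of the design $W=(Z,K,U_1,\dots,U_K)$ does not involve the parameters. The failure time $T$ satisfies
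$$\Pr(T>t\mid W)=\exp\{-e^{\beta^TZ}\Lambda(t)\},$$
where $\Lambda=-\log(1-F)$ and $F$ is the baseline distribution. Put $U_0=0$. The *cells* of the subject are $J_j=(U_{j-1},U_j]$, $j\le K$, and $(U_K,\infty)$. We observe $X=(W,L,R)$, where $J=(L,R]$ is the cell containing $T$.

Write $\Delta=I(R<\infty)$ and $\theta=(\beta,\Lambda)$, and write $A(J)$ for the increment of a function $A$ over $J$. The likelihood of one subject is
$$p_\theta(X)=\exp\{-e^{\beta^TZ}\Lambda(L)\}\,\big[1-\exp\{-e^{\beta^TZ}\Lambda(J)\}\big]^{\Delta}.\tag{1}$$
The data are $n$ independent copies of $X$ under $\theta_0=(\beta_0,\Lambda_0)$, and $\ell_n$ is their log likelihood.

The distribution $F$ is neutral to the right when $\Lambda$ has independent increments. We take
$$\Lambda(t)=\sum_{t_k\le t}y_k,$$
where the $(t_k,y_k)$ form a Poisson process on $(0,\tau]\times(0,\infty)$ with intensity $f(t,y)\,dt\,dy$. A priori, $\beta$ is independent of $\Lambda$ and has a probability density $\pi$. The joint prior is $\Pi$ and the posterior is $\Pi_n$.

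**3. Main results.** Let $\mu(B)=\mathrm E\,\#\{j\le K:U_j\in B\}$. We describe the neighbors of an inspection at $x$ by a kernel $Q_x$, defined by
$$\mathrm E\sum_{j=1}^K\big\{g(U_j,U_{j-1},Z)+g(U_j,U_{j+1},Z)I(j<K)\big\}=\iint g(x,y,z)\,Q_x(dy,dz)\,\mu(dx).$$
Thus $Q_x(y<x)=1$ and $Q_x(y>x)\le1$. Let $V_r(x)=\{y>0:|y-x|\le r\}$. We assume the following, for some constant $M$.

(A1) $\Lambda_0$ is absolutely continuous on $[0,\tau]$, with derivative between $1/M$ and $M$.

(A2) $|Z|\le M$. There are no $v\ne0$ and measurable $g$ such that, almost surely, $v^TZ=g(U_j)$ for all $j\le K$.

(A3) $K$ has moments of all orders, and $\Pr(U_1\le r)\le Mr$ for $r>0$.

(A4) There is a Borel set $\mathcal X\subset(0,\tau]$ carrying $\mu$, and a version of $Q_x$, $x\in\mathcal X$, carried by $y\in\{0\}\cup\mathcal X\setminus\{x\}$ and $|z|\le M$, such that for $r>0$ and $x<x'$ in $\mathcal X$,
$$\begin{aligned}
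Q_x(y\in V_r(x))&\le Mr,\\
|Q_x-Q_{x'}|(y\notin[x,x'])&\le M(x'-x),\\
|Q_x-Q_{x'}|(y\in V_r(x)\setminus[x,x'])&\le Mr(x'-x)\quad\text{if }x'-x\le r.
\end{aligned}$$

Condition (A2) identifies $\beta$. Condition (A4) says that the law of the covariate and of the neighboring inspections, given an inspection at $x$, is Lipschitz in $x$. It does not require $\mu$ to have a density.

The conditions on the prior are these.

(C1) For some $\sigma\in(0,1)$, $\int_\eta^\infty f(t,y)\,dy\le M\eta^{-\sigma}$ for all $t$ and all $\eta\le1$.

(C2) $f(t,1)\ge1/M$, and $\log f(t,\cdot)$ is locally Lipschitz with $|\partial_y\log f(t,y)|\le M(1+1/y)$.

(C3) $\pi$ is continuous and positive at $\beta_0$.

Let $\psi(x)=x/(e^x-1)$ and $\rho=e^{\beta_0^TZ}$. For $v\in R^p$ and a bounded function $A$ with $A(0)=0$, the derivative of $\log p_\theta$ at $\theta_0$ in the direction $(v,A)$ is
$$S_{v,A}=-\rho\{\Lambda_0(L)v^TZ+A(L)\}+\Delta\,\psi(\rho\Lambda_0(J))\Big\{v^TZ+\frac{A(J)}{\Lambda_0(J)}\Big\}.\tag{2}$$
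The efficient score $\tilde\ell$ is the score for $\beta$ minus its projection on the closure of $\{S_{0,A}:A\text{ Lipschitz}\}$. Put $I_0=\mathrm E\,\tilde\ell\tilde\ell^T$ and
$$\hat\beta=\beta_0+\frac1n\sum_{i=1}^nI_0^{-1}\tilde\ell(X_i).$$

THEOREM 3.1. *Under* (A1)–(A4) *and* (C1)–(C3), *$I_0$ is nonsingular and*
$$\int|\pi_n(h)-\phi(h)|\,dh\to0$$
*in probability, where $\pi_n$ is the posterior density of $\sqrt n(\beta-\hat\beta)$ and $\phi$ is the $N(0,I_0^{-1})$ density.*

REMARK. Any efficient estimator may replace $\hat\beta$. The theorem also supplies one, since the coordinatewise posterior median equals $\hat\beta+o_P(n^{-1/2})$. Equal-tailed credible intervals for the coefficients are therefore efficient confidence intervals.

The process $\Lambda$ has in general no Gaussian limit at rate $\sqrt n$, but its smooth functionals do. Call
$$\chi(\theta)=\int\Psi(t,\beta,\Lambda(t))\,\mu(dt)$$
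*smooth* if $\Psi$ and its first two derivatives in the last two arguments are bounded on $\mathcal X\times\{|\beta-\beta_0|\le1\}\times[0,\infty)$, and $q(t)=\partial_\Lambda\Psi(t,\beta_0,\Lambda_0(t))$ is Lipschitz on $\mathcal X$. The coordinates of $\beta$ are smooth. So is the restricted mean survival time $\int_0^\tau\exp\{-e^{\beta^Tz}\Lambda(t)\}\,dt$ when $\mu$ has a Lipschitz density bounded away from zero.

THEOREM 3.2. *Under the same conditions, every vector $\chi$ of smooth functionals has a bounded efficient influence function $\tilde\chi$. Put $\hat\chi=\chi(\theta_0)+n^{-1}\sum\tilde\chi(X_i)$ and $\Sigma=\mathrm E\,\tilde\chi\tilde\chi^T$. The posterior law of $\sqrt n(\chi(\theta)-\hat\chi)$ converges weakly, in probability, to $N(0,\Sigma)$.*

The last theorem shows how frequent the inspections must be before the small jumps of the prior matter. Consider a trial with two arms and no treatment effect: $\tau=1$, $\Lambda_0(t)=t$, $\beta_0=0$, and $Z$ is Bernoulli$(1/2)$. Independently of $Z$, a subject is inspected at the points of a Poisson process of rate $n^\gamma$ on $(0,1)$ and at time 1, where $0<\gamma<1$. Assume (C3), and let $f(t,y)=y^{a-1}e^{-y}$ with $a\ge0$. This is a gamma process if $a=0$ and a compound Poisson process if $a>0$.

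THEOREM 3.3. *In this setting, let $I_0=(1-e^{-1})/4$ and $\hat\beta=(nI_0)^{-1}\sum S_{1,-\Lambda_0/2}(X_i)$. Then $\sqrt n\hat\beta$ converges in law to $N(0,I_0^{-1})$, and the following hold.*

(i) *If $a=0$, or if $a>0$ and $\gamma<1/4$, the convergence in Theorem 3.1 holds.*

(ii) *If $a>0$ and $\gamma>1/4$, then $\Pi_n(\sqrt n|\beta-\beta_0|\le B)\to0$ in probability for every $B$.*

EXAMPLE 1 (Priors). Let $c(t)$ and $\lambda(t)$ be bounded and bounded away from zero. Conditions (C1) and (C2) hold for
$$f=\lambda(t)\,y^{-1-\sigma}e^{-c(t)y}\quad(\sigma<1)\qquad\text{and}\qquad f=\lambda(t)(1-e^{-y})^{a-2}e^{-c(t)y}\quad(a>0).$$
They also hold for the stable density $y^{-1-\sigma}$, $0<\sigma<1$. The first family contains the gamma and generalized gamma processes. The second is the extended beta family of [19], and $a=1$ gives the beta and Dirichlet processes. Under right censoring its posterior is consistent only for $a=1$ [19]. Theorems 3.1 and 3.2 hold for every $a>0$.

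EXAMPLE 2 (Current status data and scheduled visits). If $K=1$, then $Q_x$ is the product of $\delta_0$ and the law of $Z$ given $U_1=x$. So (A4) asks only that this law be Lipschitz in total variation, which is automatic when $U_1$ is independent of $Z$. If the inspections take place at finitely many possible times, (A3) and (A4) hold for every pattern of attendance.

EXAMPLE 3 (Random visits). Given $Z=z$, let $U_1$ have density $h_0(x|z)$, and let the pairs $(U_{j-1},U_j)$, $j\ge2$, have intensity $h(x,y|z)$ on $0<x<y\le\tau$. Suppose that both are bounded and Lipschitz, uniformly in $z$, and that the density $\mu'$ of $\mu$ is bounded away from zero. Then
$$Q_x(dy,dz)=\mu'(x)^{-1}\{h_0(x|z)\delta_0(dy)+h(x\wedge y,x\vee y|z)\,dy\}\,P_Z(dz),$$
and (A4) follows. This covers two inspections whose joint density is positive on the diagonal, and Poisson visits with a covariate-dependent rate. The conclusion persists if $h$ is a Lipschitz function times $I(y-x\ge d)$, which is the separated case.

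REMARK. The theorems do not cover exactly observed failures. In general (A4) also excludes an atom of $\mu$ at the end of a continuous range of inspection times. Such an atom is assumed in [26], so the two sets of conditions are not nested.

**4. Proof of the main results.** The time change $t\mapsto\Lambda_0(t)$ preserves all the conditions, so we assume $\Lambda_0(t)=t$. Put $D=\Lambda-\Lambda_0$, and let $\bar D$ be $D$ truncated to $[-1,1]$. We write $\|\cdot\|$ for the $L_2(\mu)$ norm, $P_\theta$ for expectation under $\theta$, and $s=n^{-1/2}$. The constants $C,c>0$ may change from line to line, and $n$ is large.

By (A3) and (A4), there is a constant $\lambda\ge1$ such that
$$\mathrm E\,\#\{j\le K:|J_j|\le r\}\le\lambda r,\qquad r>0.\tag{3}$$
Writing $1/\max(|J_j|,r)=\int_0^{1/r}I(|J_j|<1/x)\,dx$, we obtain
$$\mathrm E\sum_{j\le K}\frac1{\max(|J_j|,r)}\le C\lambda\log(1/r),\qquad r\le1/2.\tag{4}$$

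By (C1), $\int\min(y,\eta)f(t,y)\,dy\le C\eta^{1-\sigma}$. For an interval $B$, the exponential formula for Poisson processes thus bounds the prior mean of $\exp\{\eta^{-1}\sum_{t_k\in B}\min(y_k,\eta)\}$ by $\exp(C|B|\eta^{-\sigma})$. Hence, for small $\eta$,
$$\Pi\Big\{\sum_{t_k\in B}\min(y_k,\eta)>|B|/2\Big\}\le e^{-|B|/(4\eta)}.\tag{5}$$

4.1. *Proof of Theorems* 3.1 *and* 3.2. The derivative of a smooth functional at $\theta_0$ has the form $\dot\chi(w,G)=c_\chi^Tw+\int qG\,d\mu$. The following three lemmas are proved in the Appendix.

LEMMA 1. *The matrix $I_0$ is nonsingular. For each smooth functional there are $v\in R^p$ and a Lipschitz function $A$ with $A(0)=0$ such that $\tilde\chi=S_{v,A}$ satisfies*
$$P_0(\tilde\chi S_{w,G})=\dot\chi(w,G)\tag{6}$$
*for all $w\in R^p$ and all bounded measurable $G$ with $G(0)=0$. For $\chi=\beta$ we have $\tilde\chi=I_0^{-1}\tilde\ell$, and the vectors $v$ are the columns of $I_0^{-1}$.*

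LEMMA 2. *Assume $|Z|\le M$,* (C1)–(C3) *and* (3). *The design and $\lambda\in[1,n^2]$ may depend on $n$. With probability tending to one,*
$$\int e^{\ell_n(\theta)-\ell_n(\theta_0)}\,\Pi(d\theta)\ge\exp\{-(n\lambda)^{1/3}\log^3n\}.$$

Fix $\kappa\in(0,1/60]$ such that $\sigma(1/2+4\kappa)\le1/2-\kappa$, and put $N=n^{1/3+\kappa}$. The bound in Lemma 2 exceeds $e^{-N}$. Therefore, for any measurable set $E$ of pairs (parameter, data),
$$\int P_\theta^n\{(\theta,\text{data})\in E\}\,\Pi(d\theta)=O(e^{-2N})\quad\Longrightarrow\quad\Pi_n\{\theta:(\theta,\text{data})\in E\}\to0\tag{7}$$
in probability. Indeed, the integral bounds the $P_0^n$-mean of the numerator in Bayes' formula, as in [11].

LEMMA 3. *The set $\mathcal G_1=\{|\beta-\beta_0|+\|\bar D\|\le n^{-1/3+2\kappa}\}$ satisfies $\Pi_n(\mathcal G_1)\to1$ in probability.*

Let $\chi$ have $d$ coordinates. Collect the directions of Lemma 1 in a $p\times d$ matrix $V$ and an $R^d$-valued function $A$, and put $h(\theta)=\sqrt n(\chi(\theta)-\hat\chi)$.

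*The deformation.* Let $\eta=n^{-1/2-4\kappa}$. Divide $(0,\tau]$ into $\lceil n^{1/6+2\kappa}\rceil$ blocks of equal length $b$. Write $\Lambda=\Lambda^-+\Lambda^+$, where
$$\Lambda^-(t)=\sum_{t_k\le t}\min(y_k,\eta).$$
Call a jump *large* if it exceeds $\eta$. Let $\mathcal G_2$ be the set on which $\Lambda^-$ increases by at most $b/2$ on every block and there are at most $n^{1/2-\kappa/2}$ large jumps.

Under the prior, the number of large jumps is Poisson with mean at most $C\eta^{-\sigma}\le Cn^{1/2-\kappa}$. Also $b/\eta\ge cn^{1/3+2\kappa}$. By (5), $\Pi(\mathcal G_2^c)\le e^{-2N}$, so $\Pi_n(\mathcal G_2)\to1$ by (7).

On $\mathcal G_2$ the points $z_i=ib-\Lambda^-(ib)$ increase by steps between $b/2$ and $b$. Define $\tilde A$ on $[0,\infty)$ by $\tilde A(z_i)=A(ib)$, interpolating linearly and keeping it constant after the last point. Then $\tilde A$ is bounded and Lipschitz, with constants free of $n$ and $\Lambda$. Put
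$$\alpha(t)=\tilde A(\Lambda^+(t)).$$
For $t$ in the $i$th block, $|\Lambda^+(t)-z_i|\le|D(t)|+2b$. Hence, for every $t$ and every interval $J$,
$$|\alpha|\le C,\qquad|\alpha(J)|\le C\Lambda(J),\qquad|\alpha(t)-A(t)|\le C(|\bar D(t)|+b).\tag{8}$$
For $u\in R^d$ define
$$\mathcal T_u\theta=(\beta+sVu,\ \Lambda+su^T\alpha).$$

We claim that for every measurable $H\ge0$, uniformly in $H$ and in bounded $u$,
$$\int H\,d\Pi\ge(1-o(1))\int_{\mathcal G_1\cap\mathcal G_2}H(\mathcal T_u\theta)\,\Pi(d\theta).\tag{9}$$
Condition on the jumps that are not large and on the times $t_1<\dots<t_k$ of the large jumps. This fixes $\Lambda^-$, $\tilde A$ and membership of $\mathcal G_2$. The sizes of the large jumps have a density proportional to $\prod f(t_i,y_i)$ on $(\eta,\infty)^k$.

In the coordinates $x_i=\sum_{l\le i}(y_l-\eta)$, the map $\mathcal T_u$ acts by $x_i\mapsto\Phi(x_i)$, where $\Phi(x)=x+su^T\tilde A(x)$. This $\Phi$ is an increasing bi-Lipschitz bijection of $[0,\infty)$. So $\mathcal T_u$ is a bijection of $\{0<x_1<\dots<x_k\}$, and the new sizes satisfy $|\tilde y_i-y_i|\le Cs\min(y_i,1)$. By (C2), the density factor in the change of variables is
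$$\prod_{i=1}^k\Phi'(x_i)\frac{f(t_i,\tilde y_i)}{f(t_i,y_i)}=e^{O(sk)}=e^{O(n^{-\kappa/2})}.$$
The translation of $\beta$ contributes $\pi(\beta+sVu)/\pi(\beta)$, which tends to 1 uniformly on $\mathcal G_1$. This proves (9).

The remaining two lemmas are also proved in the Appendix.

LEMMA 4. *There are data-dependent sets $\mathcal G_n\subset\mathcal G_1\cap\mathcal G_2$ with $\Pi_n(\mathcal G_n)\to1$ in probability such that, uniformly in $\theta\in\mathcal G_n$, in the data and in bounded $u$,*
$$\ell_n(\mathcal T_u\theta)-\ell_n(\theta)=-u^Th(\theta)-u^T\Sigma u/2+o(1),\tag{10}$$
$$h(\mathcal T_u\theta)=h(\theta)+\Sigma u+o(1).\tag{11}$$

LEMMA 5. *Let $\Pi_n$ be nonrandom probability measures with $\Pi_n(\mathcal G_n)\to1$, and let $h$ and $\mathcal T_u$ be measurable maps depending on $n$. Suppose that* (11) *holds and that, uniformly in measurable $H\ge0$ and bounded $u$,*
$$\int H(h)\,d\Pi_n\ge\int_{\mathcal G_n}H(h\circ\mathcal T_u)\exp\{-u^Th-u^T\Sigma u/2-o(1)(1+|h|)\}\,d\Pi_n.\tag{12}$$
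*Then the law of $h$ tends weakly to $N(0,\Sigma)$. The convergence is in total variation if $h$ has a density, $\Sigma$ is nonsingular and* (11) *holds without the error term.*

Apply (9) to $H(h)e^{\ell_n}$ and use (10). This gives (12). Choose events of probability tending to one on which $\Pi_n(\mathcal G_n)\to1$ uniformly, and apply Lemma 5 along any sequence of data sets in these events. This proves Theorem 3.2. For $\chi=\beta$ we have $V=\Sigma=I_0^{-1}$, so (11) is exact and Theorem 3.1 follows. □

4.2. *Proof of Theorem* 3.3. Here (3) holds with $\lambda=4n^{2\gamma}$. By Lemma 2, (7) is valid with $N=(4n^{1+2\gamma})^{1/3}\log^3n=o(n)$.

For $t\in(0,1]$ and $z\in\{0,1\}$,
$$P_\theta(R\le t\mid Z=z)\le P_\theta(T\le t\mid Z=z)\le P_\theta(L<t\mid Z=z).$$
Under $P_0$ both outer terms tend to $1-e^{-t}$. Apply Hoeffding's inequality to the corresponding empirical frequencies and use (7). This shows that the posterior of the middle term is consistent. By monotonicity, for some $\varepsilon_n\to0$, the set $\mathcal G=\{|\beta|+\sup|D|\le\varepsilon_n\}$ has posterior probability tending to one.

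Put $\theta_w=(\beta+w,e^{-w/2}\Lambda)$. The derivative of $\log p_{\theta_w}$ in $w$ is $S_{\theta_w}$, where
$$S_\theta=(Z-\tfrac12)\,G(e^{\beta Z}\Lambda),\qquad G(\Lambda)=-\Lambda(L)+\Delta\psi(\Lambda(J)).$$
Near $\theta_0$, $S_\theta$ is a Lipschitz function of $\beta$, $\Lambda(L)$ and $\Lambda(R\wedge1)$. Bounded monotone functions have $L_2$ bracketing entropy at most $C/\varepsilon$ under every law ([24], Theorem 2.7.5). By the bracketing maximal inequality ([24], Lemma 3.4.2), the empirical process of $S_\theta-S_{\theta_0}$ is therefore $o_P(1)$, uniformly over any shrinking neighborhood of $\theta_0$.

Under $P_0$, $Z$ is independent of $(L,R)$. So on such neighborhoods
$$P_0S_\theta=\tfrac14P_0\{G(e^\beta\Lambda)-G(\Lambda)\}=-\tfrac14\beta\{\mathrm E(T\wedge1)+o(1)\}=-\beta(I_0+o(1)).$$
Also $S_{\theta_0}=S_{1,-\Lambda_0/2}$ is bounded, with mean zero and variance tending to $I_0$. This gives the limit law of $\hat\beta$.

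Let $h=\sqrt n(\beta-\hat\beta)$ and $\mathcal T_u\theta=\theta_{su/I_0}$. Integrating in $w$ gives, uniformly on $\mathcal G$ and for bounded $u$,
$$\ell_n(\mathcal T_u\theta)-\ell_n(\theta)=-uh-u^2/(2I_0)+o_P(1)(1+|h|).\tag{13}$$
The prior density factor of the map $\theta\mapsto\theta_w$ is
$$\frac{\pi(\beta+w)}{\pi(\beta)}\exp\{-wk/2+(1-e^{-w/2})\Lambda(1)\}.\tag{14}$$
If $a>0$, then $k$ is $a$ times the number of jumps, as one sees by scaling each jump. If $a=0$, then $k=1$, because $\Lambda(1)$ is standard exponential and independent of $\Lambda/\Lambda(1)$.

(i) If $a>0$, the prior probability of more than $2N$ jumps is at most $e^{-2N}$, and $N=o(\sqrt n)$ when $\gamma<1/4$. So in both cases (14), with $w=su/I_0$, tends to 1 on a set of posterior probability tending to one. Together with (13) this gives (12), and Lemma 5 applies.

(ii) Divide $(0,1]$ into $m=\lceil n^{(1+2\gamma)/3}\rceil\ge n^\gamma$ equal intervals. A subject's observed cell lies in a given interval if its first and last thirds contain inspections and its middle third contains $T$. This has probability at least $cn^{2\gamma}/m^3\ge c/n$. So each interval contains an observed cell with probability at least $c$. These events are negatively correlated, since a cell lies in at most one interval. By Chebyshev's inequality, at least $cm$ of them occur with probability tending to one.

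The likelihood vanishes unless $\Lambda$ jumps in every observed finite cell. Hence $k\ge cm$ with posterior probability one. Take $u=-1$ in (13) and (14), and change variables as in (12) with $H=1$. This yields
$$1\ge\Pi_n(\mathcal G,\ \sqrt n|\beta|\le B)\exp\{cm/\sqrt n-O_P(1)\}.$$
Since $m/\sqrt n\to\infty$ for $\gamma>1/4$, the proof is complete. □

## APPENDIX: PROOF OF LEMMAS IN SECTION 4

Put
$$\omega(x,y,z)=\rho\,e^{-\rho\min(x,y)}\psi(\rho|x-y|),\qquad m_x(dy)=\int_z\omega(x,y,z)\,Q_x(dy,dz),$$
where $\rho=e^{\beta_0^Tz}$. The function $\omega$ is Lipschitz and lies between positive constants. So $m_x$ has bounded mass, satisfies the three inequalities of (A4) with a new constant, and has $m_x(y<x)\ge2c_1>0$. The first two inequalities also show that $Q_x$ and $m_x$ are Lipschitz in total variation.

LEMMA A.1. *For every Lipschitz function $g$ on $\mathcal X$ there is a Lipschitz function $A$ on $[0,\tau]$ with $A(0)=0$ and*
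$$\mathcal DA(x):=\int\frac{A(x)-A(y)}{|x-y|}\,m_x(dy)=g(x),\qquad x\in\mathcal X.$$

PROOF. For small $\delta>0$ put $d(x,y)=|x-y|+\delta$ if $y>0$, and $d(x,0)=x$. Let
$$t_A(x,y)=\frac{A(x)-A(y)}{d(x,y)},\qquad\mathcal D_\delta A(x)=\int t_A(x,y)\,m_x(dy).$$
For small $r$, the set $F_x=\{0\}\cup\{y<x-r\}$ has $m_x(F_x)\ge c_1$. We take $\delta\le r\le1$.

*Step 1: solution for fixed $\delta$.* Let $v(x)=1-e^{-Bx}$. By concavity, $t_v(x,y)\ge0$ for $y<x$, and $t_v(x,y)\ge v'(x)/2$ on $F_x$. For $x<y\le x+r$ we have $t_v\ge-v'(x)$, and for $y>x+r$ we have $t_v\ge-v'(x)/(Br)$. Therefore
$$\mathcal D_\delta v(x)\ge v'(x)\{c_1/2-Cr-C/(Br)\}\ge c_2>0$$
once $r$ is fixed small and then $B$ large.

Write $\mathcal D_\delta A=\nu\cdot(A-PA)$, where $\nu(x)=\int d(x,y)^{-1}m_x(dy)$ and $P$ is a nonnegative kernel on $\mathcal X$. The last display gives $\sum_kP^k(1/\nu)\le v/c_2$. So $A=\sum_kP^k(g/\nu)$ solves $\mathcal D_\delta A=g$, and $|A(x)|\le B_0x$ with $B_0$ free of $\delta$.

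The equation can be rewritten as
$$A(x)=x\,\frac{g(x)+\int_{y>0}A(y)\,d(x,y)^{-1}m_x(dy)}{m_x(\{0\})+x\int_{y>0}d(x,y)^{-1}m_x(dy)}.$$
For fixed $\delta$ the numerator and denominator are Lipschitz. The denominator is at least $c_1$ for $x\le r$ and at least $2c_1r/(\tau+1)$ otherwise. Thus $A$ has a finite Lipschitz constant $\Gamma$ on $\{0\}\cup\mathcal X$.

*Step 2: a bound on $\Gamma$ free of $\delta$.* Write $t=t_A$. For $\varepsilon\le r$ put $B_1=\max(B_0,2B_0\tau/\varepsilon)$. Then $|t|\le\Gamma$ always, and $|t(x,y)|\le B_1$ if $y=0$ or $|x-y|\ge\varepsilon$.

Suppose $\Gamma>B_1$, and let $0<\zeta<\Gamma-B_1$. After changing the signs of $A$ and $g$ if necessary, there are $x<x'=x+l$ with
$$A(x')-A(x)\ge(\Gamma-\zeta)l.$$
Necessarily $x>0$ and $l<\varepsilon$. We bound $\mathcal D_\delta A(x')-\mathcal D_\delta A(x)$ from below in three parts.

First, for $y\in[x,x']$, both $A(x')-A(y)$ and $A(y)-A(x)$ are at least $-\zeta l$. So these $y$ contribute at least $-C\zeta l/\delta$.

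Second, outside $[x,x']$,
$$t(x',y)-t(x,y)=\begin{cases}\{A(x')-A(x)-l\,t(x,y)\}/d(x',y),&y<x,\\ \{A(x')-A(x)+l\,t(x',y)\}/d(x,y),&y>x'.\end{cases}$$
This is at least $l(\Gamma-\zeta-B_1)/(\tau+1)$ on $F_x$ and at least $-\zeta l/\delta$ elsewhere. We integrate it against $m_x$.

Third, there remains the integral of $t(x',y)$ against $m_{x'}-m_x$ outside $[x,x']$. By (A4), its part over $V_{2\varepsilon}(x)$ is at most $C\varepsilon\Gamma l$ in absolute value, and the rest is at most $CB_1l$.

Since $g(x')-g(x)\le Cl$, the three parts give
$$C\ge\frac{c_1(\Gamma-\zeta-B_1)}{\tau+1}-\frac{C\zeta}\delta-C\varepsilon\Gamma-CB_1,$$
with $C$ free of $\varepsilon$, $\delta$ and $\zeta$. Let $\zeta\downarrow0$, and fix $\varepsilon$ so that $C\varepsilon\le c_1/(2\tau+2)$. This bounds $\Gamma$ independently of $\delta$.

Finally, extend the solutions to $[0,\tau]$ with the same Lipschitz constant, and take a uniformly convergent subsequence as $\delta\downarrow0$. Since $|t|\le\Gamma$ and $m_x(\{x\})=0$, dominated convergence shows that the limit solves $\mathcal DA=g$. □

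PROOF OF LEMMA 1. Let $\xi_j=I(T\in J_j)\psi(\rho|J_j|)-I(T>U_j)\rho|J_j|$. Then
$$S_{v,A}=\sum_{j\le K}\xi_j\{v^TZ+A(J_j)/|J_j|\}.$$
Given $W$, the $\xi_j$ are martingale differences with variances $|J_j|\omega_j$, where $\omega_j=\omega(U_{j-1},U_j,Z)$. Hence, for Lipschitz $A$ and bounded $G$,
$$P_0(S_{v,A}S_{w,G})=\mathrm E\sum_{j\le K}\omega_j\Big\{v^TZ+\frac{A(J_j)}{|J_j|}\Big\}\{w^TZ|J_j|+G(J_j)\}.\tag{15}$$
For $w=0$, collecting the coefficient of each $G(U_j)$ turns this into $\int G\,(v^Tg+\mathcal DA)\,d\mu$, where
$$g(x)=\int z\,\mathrm{sign}(x-y)\,\omega(x,y,z)\,Q_x(dy,dz).$$
By (A4), $g$ is Lipschitz.

Lemma A.1 gives a Lipschitz vector $A^*$ with $\mathcal DA^*=-g$. The functions $S_{e_k,A_k^*}$ are orthogonal to every $S_{0,G}$. So they are the coordinates of $\tilde\ell$, and $P_0(\tilde\ell S_{w,G})=I_0w$. If $v^TI_0v=0$, then (15) gives $v^TZ=-v^TA^*(U_j)/U_j$ for all $j\le K$, and $v=0$ by (A2).

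For a general $\chi$, solve $\mathcal DA_1=q$. Then $P_0(S_{0,A_1}S_{w,G})=\bar c^Tw+\int qG\,d\mu$ for some vector $\bar c$. Take $\tilde\chi=S_{0,A_1}+(c_\chi-\bar c)^TI_0^{-1}\tilde\ell$. □

PROOF OF LEMMA 2. Let $m=\lceil(n\lambda)^{1/3}\rceil$ and $\varepsilon=\tau/m$, so that $n\lambda\varepsilon^2\le Cm$. By (C2), $f(t,y)\ge cy^M$ for $y\le1$. We may therefore write $\Lambda=\Lambda_1+\Lambda_2$ with independent terms, where $\Lambda_2$ has constant intensity $n^{-C_0}$ on $(0,\tau]\times[n^{-2},2n^{-2}]$ for a suitable $C_0$.

Divide $(0,\tau]$ into $m$ blocks and put $\eta_0=\varepsilon/\log^2n$. By (5), with prior probability at least $1/2$, the jumps of $\Lambda_1$ of size at most $\eta_0$ sum to at most $\varepsilon/2$ in every block. Given these jumps, require each block to contain exactly one larger jump, which brings its increment to within $\varepsilon/m$ of $\varepsilon$. This has probability at least $\exp(-C\eta_0^{-\sigma})n^{-Cm}$. Hence
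$$\mathcal S=\{|\beta-\beta_0|\le\varepsilon,\ \sup|\Lambda_1-\Lambda_0|\le2\varepsilon\}$$
has prior probability at least $\exp(-Cm\log^2n)$.

Call a cell *short* if its length is at most $8\varepsilon$. For $(\beta,\Lambda_1)\in\mathcal S$, let $g=\log(p_{\beta,\Lambda_1}/p_{\theta_0})$ if the observed cell is not short, and let $g=0$ otherwise. Then $|g|\le C\varepsilon/|J|\le C$ on finite cells that are not short, and $|g|\le C\varepsilon$ on the infinite cell. Since $P_0(T\in J_j\mid W)\le C|J_j|$, (4) gives $P_0g^2\le C\lambda\varepsilon^2\log n$.

The probability of each short cell changes by $O(\varepsilon)$, so $|P_0e^g-1|\le C\lambda\varepsilon^2$ by (3). Therefore
$$P_0g\ge P_0(e^g-1)-CP_0g^2\ge-C\lambda\varepsilon^2\log n.$$
The prior average of $\sum_ig(X_i)$ over $\mathcal S$ thus has mean at least $-Cm\log n$ and variance at most $Cm\log n$. By the inequalities of Chebyshev and Jensen, with probability tending to one,
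$$\int_{\mathcal S}e^{\sum_ig(X_i)}\,d\Pi\ge\exp(-Cm\log^2n).$$

Let $J^1,\dots,J^k$ be the observed short cells. Then $\mathrm Ek\le Cn\lambda\varepsilon^2\le Cm$, so $k\le m\log n$ with probability tending to one. Consider the event that $\Lambda_2$ has exactly $k$ jumps, which can be numbered so that the $i$th lies in $J^i$. Its prior probability is at least $c\prod_i(|J^i|n^{-C_0-2})/k!$.

On this event $\Lambda_2(\tau)\le2/n$. Adding $\Lambda_2$ therefore lowers the other factors of the likelihood by at most a constant in total. The $i$th short cell has likelihood ratio at least $cn^{-2}/|J^i|$. The lengths $|J^i|$ cancel, and the integral in the lemma is at least $\exp(-Cm\log^2n-Ck\log n)$. □

PROOF OF LEMMA 3. Enlarge the design by a time $U^*$ drawn uniformly from $U_1,\dots,U_K$. This does not alter the posterior. Put $\delta=I(T\le U^*)$ and $F_\theta=P_\theta(\delta=1\mid U^*,Z)$. By (A2), $v^TZ$ is not a function of $U^*$ for any $v\ne0$.

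*Large $\beta$.* Let a tilde denote an independent subject, and fix a unit vector $v$. For some rational $x$, the conditional law of $v^TZ$ given $U^*$ charges both sides of $x$ with positive probability. Hence
$$E_v=\{U^*\le\tilde U^*,\ v^T(\tilde Z-Z)>2c_v\}$$
has positive probability for some $c_v>0$.

By compactness there are finitely many such events, and a $c>0$, with the following property. For every $\beta$, on one of these events, the cumulative hazard of the second subject at $\tilde U^*$ is at least $e^{c|\beta|}$ times that of the first at $U^*$. For this event,
$$P_\theta(E_v,\ \delta=1,\ \tilde\delta=0)\le\sup_{x>0}x\exp(-xe^{c|\beta|})\le e^{-c|\beta|},$$
whereas the corresponding $P_0$-probability is a fixed positive number. Apply Hoeffding's inequality to $\lfloor n/2\rfloor$ disjoint pairs and use (7). This gives $\Pi_n(|\beta|>B)\to0$ for a large constant $B$.

*Bounded $\beta$.* Let $r_*>0$ be a lower bound for $e^{\beta^TZ}$ over $|\beta|\le B$. Then $F_\theta$ is a Lipschitz function of $\beta$ and of the monotone function $e^{-r_*\Lambda}$ evaluated at $U^*$. So these $F_\theta$ have entropy at most $C/\varepsilon$ in the norm $|\cdot|_2$ of $L_2(U^*,Z)$.

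Take $\varepsilon=n^{-1/3+\kappa}$, and let $F_1,F_2,\dots$ be an $\varepsilon$-net of size $e^{C/\varepsilon}$ in the set of those $F_\theta$ with $|F_\theta-F_{\theta_0}|_2\ge4\varepsilon$. Put $d_l=|F_l-F_{\theta_0}|_2$. The variable $(F_l-F_{\theta_0})(\delta-F_{\theta_0})$ is bounded by 1 and has second moment at most $d_l^2$. Its mean is 0 under $P_0$, and at least $3d_l^2/4$ under $P_\theta$ if $|F_\theta-F_l|_2\le\varepsilon$.

By Bernstein's inequality, the event that each of these sample means is below its $d_l^2/2$ has $P_0$-probability tending to one. Its $P_\theta$-probability is at most $e^{-cn\varepsilon^2}\le e^{-2N}$ for all the $\theta$ covered by the net. By (7), the posterior concentrates on $|F_\theta-F_{\theta_0}|_2\le4\varepsilon$.

With $w=\beta-\beta_0$,
$$|F_\theta-F_{\theta_0}|\ge c\min\{1,|\Lambda(U^*)-U^*e^{-w^TZ}|\}.$$
Truncate $\Lambda$ at a constant exceeding $\tau e^{-w^TZ}$ and condition on $U^*$. This gives
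$$16\varepsilon^2\ge c\,\mathrm E\{U^{*2}\operatorname{Var}(e^{-w^TZ}\mid U^*)\}\ge c\,\mathrm E\{U^{*2}\operatorname{Var}(w^TZ\mid U^*)\}\ge c|w|^2.$$
It follows that $\mathrm E\bar D(U^*)^2\le C\varepsilon^2$. Finally, by (A3),
$$\|\bar D\|^2\le n^\kappa\,\mathrm E\bar D(U^*)^2+\mathrm E\{KI(K>n^\kappa)\}=O(n^{-2/3+3\kappa}).\qquad□$$

PROOF OF LEMMA 4. Fix $\theta\in\mathcal G_1\cap\mathcal G_2$. Let $S_\theta$ and $H_\theta$ be the gradient and Hessian at $w=0$ of
$$w\mapsto\log p_{\beta+Vw,\,\Lambda+w^T\alpha}.$$
The function $y\mapsto\log(1-\exp(-e^y))$ has bounded derivatives of orders one to three. So by (8), the first three derivatives in $w$ are at most $C(1+\Lambda(L))$ for small $w$, whenever $p_\theta(X)>0$. Moreover,
$$P_\theta(\Lambda(L)>x)\le e^{-cx}.$$
Given $W$ there are finitely many outcomes, and those of probability zero keep probability zero as $w$ varies. Hence $P_\theta S_\theta=0$ and $P_\theta H_\theta=-P_\theta S_\theta S_\theta^T$.

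*Step 1: $S_\theta$ is close to $\tilde\chi$.* We have
$$S_\theta=-e^{\beta^TZ}\{\Lambda(L)V^TZ+\alpha(L)\}+\Delta\psi(e^{\beta^TZ}\Lambda(J))\{V^TZ+\alpha(J)/\Lambda(J)\}.$$
Let $e_J$ be the sum of $|\bar D|$ at the two ends of a finite cell $J$. Use (8) and the identity
$$\frac{\alpha(J)}{\Lambda(J)}-\frac{A(J)}{|J|}=\frac{\alpha(J)-A(J)}{|J|}-\frac{\alpha(J)}{\Lambda(J)}\,\frac{D(J)}{|J|}.$$
Comparison with (2) gives
$$|S_\theta-\tilde\chi|\le C\big[|\beta-\beta_0|+b+|D(L)|+\Delta\min\{1,(b+e_J)/|J|\}\big].$$

Now $P_\theta D(L)^2\le\mathrm E\sum_jD(U_j)^2e^{-c\Lambda(U_j)}\le C\|\bar D\|^2$. Given $W$, a finite cell $J$ has $P_\theta$-probability at most $C(|J|+e_J)$. So the second moment of the last term is at most
$$C\,\mathrm E\sum_{j\le K}\big\{\min(b,b^2/|J_j|)+\min(e_{J_j},e_{J_j}^2/|J_j|)\big\}.$$
By (4), the first sum contributes at most $Cb^2\log n$. Split the second according to whether $|J_j|\le r$. By (3) and the Cauchy–Schwarz inequality, it contributes at most $C(\sqrt r\|\bar D\|+\|\bar D\|^2/r)$. Taking $r=\|\bar D\|^{2/3}$ and using $\kappa\le1/60$, we obtain
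$$P_\theta|S_\theta-\tilde\chi|^2\le C(|\beta-\beta_0|^2+b^2\log n+\|\bar D\|^{4/3})\le Cn^{-1/3-3\kappa}.\tag{16}$$

*Step 2: the mean of $\tilde\chi$.* Given $W$, the cell probabilities are differences of the values $\exp\{-e^{\beta^TZ}\Lambda(U_j)\}$. Each value equals its linearization at $\theta_0$ in $(\beta-\beta_0,\bar D(U_j))$, up to $O(|\beta-\beta_0|^2+\bar D(U_j)^2)$. This holds by Taylor's theorem if $|D(U_j)|\le1$, and by boundedness otherwise. The same argument applies to $\Psi$. Since $\tilde\chi$ is bounded and $P_0\tilde\chi=0$, (6) gives
$$P_\theta\tilde\chi=P_0(\tilde\chi S_{\beta-\beta_0,\bar D})+o(s)=\dot\chi(\beta-\beta_0,\bar D)+o(s)=\chi(\theta)-\chi(\theta_0)+o(s).\tag{17}$$
The expansion also shows that $P_\theta\to P_0$ in total variation. With (16), this yields $P_\theta S_\theta S_\theta^T\to\Sigma$.

*Step 3: deviations.* Let $Y$ be a coordinate of $\pm(S_\theta-\tilde\chi)$, and put $t=3Nn^{-1/2+\kappa/2}$, so that $t\to0$. By (16) and the exponential tail of $\Lambda(L)$,
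$$P_\theta(Y^2e^{t|Y|})\le eP_\theta Y^2+O(e^{-c/t})\le Cn^{-1/3-3\kappa}.$$
Chernoff's bound therefore gives
$$P_\theta^n\Big\{s\sum_i(Y(X_i)-P_\theta Y)>n^{-\kappa/2}\Big\}\le\exp(-3N+Cn^{1/3})\le e^{-2N}.$$
By Bernstein's inequality for variables with exponential tails, the events
$$\Big|n^{-1}\sum_iH_\theta(X_i)-P_\theta H_\theta\Big|>n^{-1/4}\qquad\text{and}\qquad n^{-1}\sum_i\Lambda(L_i)>C$$
also have $P_\theta^n$-probability at most $e^{-2N}$.

Let $\mathcal G_n$ consist of the $\theta\in\mathcal G_1\cap\mathcal G_2$ with positive likelihood for which none of these events occurs. By (7), $\Pi_n(\mathcal G_n)\to1$ in probability. On $\mathcal G_n$, by (17),
$$s\sum_iS_\theta(X_i)=s\sum_i\tilde\chi(X_i)-\sqrt nP_\theta\tilde\chi+o(1)=-h(\theta)+o(1),$$
and $n^{-1}\sum_iH_\theta(X_i)=-\Sigma+o(1)$. A Taylor expansion with third-order remainder gives (10).

Finally, (8) and the bounds on $\Psi$ give $\chi(\mathcal T_u\theta)-\chi(\theta)=s\dot\chi(Vu,u^TA)+o(s)$. By (6), $\dot\chi(Vu,u^TA)=\Sigma u$, which proves (11). □

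PROOF OF LEMMA 5. Take $H=1$ and $u=\pm e_k$ in (12). This bounds $\int_{\mathcal G_n}e^{c|h|}\,d\Pi_n$ for some $c>0$, so the laws of $h$ are tight. Every limit point $\nu$ satisfies
$$\int H\,d\nu\ge\int H(x+\Sigma u)\,e^{-u^Tx-u^T\Sigma u/2}\,\nu(dx).$$
This holds first for continuous $H\ge0$ with compact support, and then for all continuous $H\ge0$ by monotone convergence. The choice $H=1$, with $-u$ in place of $u$, gives $\int e^{u^Tx}\,d\nu\le e^{u^T\Sigma u/2}$. The choice $H(x)=e^{u^Tx}$ gives the reverse inequality. Thus $\nu=N(0,\Sigma)$.

For the second assertion, let $\phi$ be the $N(0,\Sigma)$ density. Let $\pi_n$ be the density of $h$, and let $\tilde\pi_n$ be its density under the restriction of $\Pi_n$ to $\mathcal G_n$. Since
$$e^{-u^Tx-u^T\Sigma u/2}=\phi(x+\Sigma u)/\phi(x),$$
(12) and Fubini's theorem give, for every $B$ and almost all $(x,y)$ with $|x|,|y|\le B$,
$$\pi_n(y)\phi(x)\ge(1-o(1))\,\tilde\pi_n(x)\phi(y).$$
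Integrating over $x$, we obtain $\pi_n(y)\ge(1-o(1))\,\Pi_n(\mathcal G_n,|h|\le B)\,\phi(y)$ for almost all $|y|\le B$. By tightness, $\int(\phi-\pi_n)_+\to0$, which is convergence in total variation. □
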